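\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

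\title[Hecke lines and destabilizing centres]{Hecke lines and destabilizing centres on moduli spaces of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the moduli space of semistable principal $G$--bundles of fixed topological type over a smooth complex projective curve of genus at least two, where $G$ is almost simple with dual Coxeter number $h$; type $A_1$ in genus two is excluded. We prove that every centre of a log canonical pair of level $k$ on $M$ contains, through each of its points, a family of Hecke lines of dimension at least $2h-2-k$. We also prove that the stability threshold of $M$ exceeds $1-1/(2h)$ unless all destabilizing centres are swept out by Hecke lines. Both results follow from a form of bend and break for divisorial valuations. The K-stability of $M$ itself is not settled here.
\end{abstract}

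\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g\geq 2$, and let $G$ be an almost simple complex group with dual Coxeter number $h$. We assume $g\geq 3$ if the adjoint group of $G$ is $\PGL_2$. The moduli space $M=M_G^d$ of semistable principal $G$--bundles of type $d\in\pi_1(G)$ is then a Fano variety of dimension $n=(g-1)\dim G$. Biswas, G\'omez and Hoffmann \cite{BGH} showed that the adjoint Poincar\'e bundle is stable, one motivation being the relation between stability and canonical metrics. The corresponding question about $M$ itself is whether it is K-stable, and therefore K\"ahler--Einstein. In terms of the stability threshold, the question is whether $\delta(M)>1$.

For vector bundles with fixed determinant, this is Problem 9(1) of Xu and Zhuang \cite{XZ}. In rank two and odd degree, it was solved by Keller for a general curve (see \cite{XZ}), and by Cheltsov and Ross \cite{CR} for all curves. Their proof finds a Prym variety inside the centre of a destabilizing valuation, by an argument particular to rank two. For the weaker property of slope stability of the tangent sheaf, see \cite{Hw, WW}.

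We do not solve this problem. What we prove is an estimate for $\delta(M)$ in terms of the Hecke lines contained in a destabilizing centre. It holds for all $G$, $d$ and $X$ as above, with no generality or large genus assumption, and the centre may lie in the singular locus of $M$.

The Hecke lines through a given bundle form a projective variety of dimension $2h-2$. For a closed subvariety $Z\subset M$, let $e(Z)$ be the minimum, over all polystable bundles $E$ with $[E]\in Z$, of the dimension of the set of Hecke lines through $E$ that are mapped into $Z$. The empty set has dimension $-1$. An effective $\QQ$--divisor $D$ has \emph{level} $k$ if $D\sim_\QQ-\frac{k}{2h}K_M$. Our main result, Theorem \ref{thm:main}, reads as follows.

\begin{theorem*}
\begin{enumerate}
\item If $(M,D)$ is log canonical and $D$ has level $k$, then every log canonical centre $Z$ of $(M,D)$ satisfies
\begin{equation*}
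e(Z)\geq 2h-2-k.
\end{equation*}
\item If $M$ is not K-stable, and $Z$ is the centre of a divisorial valuation computing $\delta(M)$, then
\begin{equation*}
\delta(M)\geq\frac{n+1}{n}\Big(1-\frac{e(Z)+2}{2h}\Big).
\end{equation*}
In particular, $\delta(M)>1-\frac1{2h}$ unless $Z$ is swept out by Hecke lines.
\end{enumerate}
\end{theorem*}

A divisor of level $k$ through a given point imposes $k$ conditions on the lines through that point. Thus (1) says that an arbitrary log canonical centre contains as many lines as a complete intersection of total level $k$ would.

The main step is Proposition \ref{prop:bend} in Section \ref{sec:bend}, which concerns any variety covered by lines. We let a valuation spread along a proper family of lines, and show that its log discrepancy drops at a rate given by the number of parameters of the family. The use of properness is modelled on Mori's bend and break \cite{Mo}. Log discrepancies are computed as valuations of differential forms, following Temkin \cite{Te}. In Section \ref{sec:stack} we apply this to the Hecke lines of Narasimhan and Ramanan \cite{NR}, in the form used for principal bundles in \cite{BGH}.

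Section \ref{sec:coarse} contains the proof of the theorem. It also treats vector bundles of rank $r$ and coprime degree, where the symmetry under the $r$--torsion of the Jacobian limits the number of lines in a centre. This gives a lower bound for $\delta$ involving only the codimension of the centre (Corollary \ref{cor:codim}).

\section{Valuations along a family of lines}\label{sec:bend}

In this section, $M$ is any normal complex projective variety of dimension $n$ with canonical singularities and $K_M$ Cartier. We fix an ample $\QQ$--Cartier $\QQ$--divisor $L$, and say that an effective $\QQ$--divisor $D$ has level $k$ if $D\sim_\QQ kL$. A \emph{divisorial valuation} is a positive rational multiple of the order of vanishing along a prime divisor on a birational model. Its log discrepancy is denoted by $A$.

Let $v$ be a divisorial valuation of $K=\CC(M)$, with valuation ring $\cO_v$, residue field $\kappa(v)$ and centre $Z\subset M$. Let $R$ be a discrete valuation ring dominating $\cO_v$ whose fraction field $F$ is finite over $K$. A \emph{family of lines through $v$} consists of a projective $R$--scheme $V$, a $\PP^1$--bundle $U\to V$ with a section $\sigma$, and a morphism $q$ from an open neighbourhood of $\sigma(V)$ to $M$, subject to the following conditions.
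\begin{itemize}
\item[(a)] The morphism $q\circ\sigma$ is the composition $V\to\Spec R\to M$.
\item[(b)] For some $N_0>0$ with $N_0L$ Cartier, $q^*\cO_M(N_0L)$ extends to a line bundle $\cL$ over $U$ of degree $N_0$ on the fibres. For all $i\geq1$ and $s\in H^0(M,iN_0L)$, the section $q^*s$ extends to a section of $\cL^{\otimes i}$.
\item[(c)] The conormal bundle $\cN$ of $\sigma$ is ample on the generic fibre $V_F$.
\end{itemize}
The line given by a point $\xi\in V$ is \emph{mapped into $Z$} if $q$ sends a neighbourhood of $\sigma(\xi)$ in the fibre $U_\xi$ into $Z$. This is a closed condition on $\xi$.

\begin{proposition}\label{prop:bend}
Consider a family of lines through $v$ with $\dim V_F=p$. Suppose that the lines of the special fibre that are mapped into $Z$ form a set of dimension at most $e$, where $-1\leq e\leq p$. Then there are a rational number $\tau>0$ and a divisorial valuation $u$ of $K$ such that
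\begin{equation}\label{eq:A}
A(u)\leq A(v)-(p-e)\tau,
\end{equation}
and such that
\begin{equation}\label{eq:D}
u(D)\geq v(D)-k\tau
\end{equation}
for every $k$ and every effective $\QQ$--divisor $D$ of level $k$.
\end{proposition}

\begin{proof}
If $e=p$, we take $u=v$. Otherwise, choose $e+1$ relatively very ample hypersurfaces in $V$ whose intersection contains no line of the special fibre that is mapped into $Z$. Replace $V$ by the closure of an irreducible component of maximal dimension of the generic fibre of this intersection. Now $V$ is integral, no line of the special fibre is mapped into $Z$, and
\begin{equation*}
m:=\dim V_F\geq p-e-1.
\end{equation*}
We will prove \eqref{eq:A} with $m+1$ in place of $p-e$.

\smallskip
\emph{Step 1: coordinates.}
Choose a uniformizer $z_0$ and units $z_1,\dots,z_b$ of $\cO_v$ such that $\cO_v$ is a localization of $\CC[z_0,\dots,z_b]$, and such that the residues of $z_1,\dots,z_{n-1}$ form a transcendence basis of $\kappa(v)$. For a large multiple $N$ of $N_0$, there are finitely many nonzero sections $s_0,s_1,\dots$ of $\cO_M(NL)$ with three properties: $s_0$ does not vanish at the generic point of $Z$; some of the functions $s_i/s_0$ generate the maximal ideal of $\cO_{M,Z}$; and each $z_j$ is a quotient of two of the $s_i$.

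The complement $U\setminus\sigma(V)$ is an affine bundle under $\cN$. By (a) and (b), the divisor of $q^*s_0$ lies in this complement, and is finite and flat of degree $N$ over $V$. Its fibrewise barycentre is a section, which identifies $U\setminus\sigma(V)$ with the total space of $\cN$. Let $\lambda$ be the inverse of the tautological coordinate on this total space. After a local trivialization of $\cN$, it is a fibre coordinate vanishing along $\sigma$.

For $0\neq s\in H^0(M,iNL)$, the divisor of $q^*s$ does not meet $\sigma(V_F)$. Over $V_F$ it is therefore given by a polynomial
\begin{equation*}
P_s=1+\sum_{a=1}^{iN}c_a(s)\lambda^a,\qquad c_a(s)\in H^0(V_F,\cN^{\otimes a}).
\end{equation*}
Comparing divisors and values at $\lambda=0$, we find
\begin{equation}\label{eq:ratio}
q^*(s/s')=(s/s')\cdot P_s/P_{s'}
\end{equation}
for any two nonzero sections of $\cO_M(iNL)$. Put $P_i=P_{s_i}$ and $c_{i,a}=c_a(s_i)$. The sections $c_{0,a}$ are regular on all of $V$.

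Let $\xi$ be a point of the special fibre, and let $f=s_i/s_0$ run through the chosen generators of the maximal ideal of $\cO_{M,Z}$. The Taylor coefficients in $\lambda$ of $q^*f=fP_i/P_0$ are regular at $\xi$. Since the line $\xi$ is not mapped into $Z$,
\begin{equation}\label{eq:notin}
\text{these Taylor coefficients do not all vanish at $\xi$.}
\end{equation}

\smallskip
\emph{Step 2: a valuation on the space of lines.}
The $c_{i,a}$ have no common zero on $V_F$, because a specialization of a common zero would contradict \eqref{eq:notin}. They define a morphism from $V_F$ to a weighted projective space, in which $c_{i,a}$ has weight $a$. By (c), this morphism is finite. Take the closure of its image in the weighted projective space over $R$. The special fibre of this closure has dimension $m$. Choose a divisorial valuation $w$ of the function field $F(V)$ that is centred at a generic point of this special fibre, scaled so that $w|_K=v$.

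Let $\xi$ be the centre of $w$ on $V$. Trivialize $\cN$ near $\xi$, and put
\begin{equation*}
\rho=\max_{i,a}\big(-w(c_{i,a})/a\big).
\end{equation*}
We have $\rho>0$. Indeed, otherwise all $P_i$ would have coefficients in $\cO_w$. As $v(f)>0$, all Taylor coefficients of $fP_i/P_0$ would then have positive valuation, contrary to \eqref{eq:notin}.

Extend $w$ to a finite extension $F'$ of $F(V)$ containing an element $\pi$ with $w(\pi)=\rho$. From now on, $\cO_w$, $\fm_w$ and $\kappa$ denote the valuation ring, the maximal ideal and the residue field of $w$ on $F'$. The transcendence degree of $\kappa$ over $\kappa(v)$ is $m$. Put $y=\lambda/\pi$. Then $P_i\in\cO_w[y]$, and we write $\overline{P}_i\in\kappa[y]$ for its reduction. Since $\rho>0$, we have $\overline{P}_0=1$.

The residues of the $c_{i,a}\pi^a$ are weighted homogeneous coordinates of a point of transcendence degree $m$ over $\kappa(v)$. Therefore
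\begin{equation}\label{eq:alg}
\begin{gathered}
\text{$\kappa(y)$ is algebraic over the subfield generated by $\kappa(v)$}\\
\text{and by the terms $\overline{c_{i,a}\pi^a}\,y^a$ of the polynomials $\overline{P}_i$.}
\end{gathered}
\end{equation}

\smallskip
\emph{Step 3: the valuation $u$.}
Let $B$ be the localization of $\cO_w[y]$ at the maximal ideal $(\fm_w,y)$. The embedding $q^*:K\to F'(y)$ satisfies
\begin{equation}\label{eq:unit}
q^*f\in f\cdot(1+yB)\qquad\text{for all }f\in K^*.
\end{equation}
For $f=z_j$ this follows from \eqref{eq:ratio}. Hence $q^*f\in f+yB$ for all $f\in\CC[z_0,\dots,z_b]$, which gives \eqref{eq:unit} for all units of $\cO_v$. These units and $z_0$ generate $K^*$.

For a rational number $\tau\geq0$, let $w_\tau$ be the Gauss valuation of $F'(y)$ given by
\begin{equation*}
w_\tau\Big(\sum_a b_ay^a\Big)=\min_a\big(w(b_a)-a\tau\big).
\end{equation*}
By \eqref{eq:unit}, we have $w_0\circ q^*=v$. Fix a rational $\tau$ with $0<\tau<\rho$, and put
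\begin{equation*}
u=w_\tau\circ q^*.
\end{equation*}
Since $w_\tau(\lambda)=\rho-\tau>0$, the valuation $w_\tau$ is centred at $\sigma(\xi)$, so $u$ has centre $Z$. A nontrivial restriction of a divisorial valuation is divisorial (see \cite[Sections 1 and 4]{BHJ}), so $u$ is divisorial.

Let $0\neq s\in H^0(M,iNL)$ and $f=s/s_0^i$. By \eqref{eq:ratio} and \eqref{eq:unit}, the polynomial $P_s$ lies in $1+yB$. So its coefficients as a polynomial in $y$ lie in $\cO_w$. Its degree is at most $iN$, and $w_\tau(P_0)=0$. Thus
\begin{equation*}
u(f)=v(f)+w_\tau(P_s)\geq v(f)-iN\tau,
\end{equation*}
which proves \eqref{eq:D}.

\smallskip
\emph{Step 4: the log discrepancy.}
Choose a uniformizer $x_1$ of $\cO_w$ and lifts $x_2,\dots,x_{n+m}$ of a transcendence basis of $\kappa$ over $\CC$. Using the transcendence basis $y,x_1,\dots,x_{n+m}$ of $F'(y)$, define
\begin{equation*}
\partial_0=y\frac{\partial}{\partial y},\qquad
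\partial_1=x_1\frac{\partial}{\partial x_1},\qquad
\partial_i=\frac{\partial}{\partial x_i}\quad(2\leq i\leq n+m).
\end{equation*}
These derivations preserve $B$ and $yB$, and they decrease neither $w_0$ nor $w_\tau$. Let $\omega$ generate $\cO_M(K_M)$ at the generic point of $Z$. For a set $I$ of $n$ indices, let $\omega_I\in F'(y)$ be the value of $q^*\omega$ on $(\partial_i)_{i\in I}$.

By the definition of the log discrepancy,
\begin{equation*}
\omega=\gamma\; d\log z_0\wedge\dots\wedge d\log z_{n-1}\qquad\text{with}\quad v(\gamma)=A(v).
\end{equation*}
There is a similar expression for $\omega$ in coordinates adapted to $u$. Since $w_\tau(\partial_i\log f)\geq0$ for all $f\neq 0$, that expression gives
\begin{equation}\label{eq:upper}
A(u)\leq w_\tau(\omega_I)\qquad\text{for all }I.
\end{equation}

Let $B'$ be the localization of $\cO_w[\lambda]$ at $(\fm_w,\lambda)$. Then $q$ induces a morphism $\Spec B'\to\Spec\cO_{M,Z}$. The valuation attached to a height one prime of $B'[1/x_1]$ restricts on $K$ either to the trivial valuation, or to a divisorial valuation centred on $\Spec\cO_{M,Z}$. As $M$ has canonical singularities, $\omega$ is a regular form on the valuation ring of this restriction. The $\partial_i$ preserve all localizations of $F'[y]$. Hence $\omega_I$ has no pole at any such prime, and so $\omega_I\in B'[1/x_1]$. We can thus write
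\begin{equation*}
\omega_I/\gamma=Q_I/Q,\qquad Q_I\in F'[y],\quad Q\in1+\lambda\,\cO_w[\lambda].
\end{equation*}
Note that $w_\tau(Q)=0$, and that $Q$ has residue $1$ with respect to $w_0$.

Bars now denote residues with respect to $w_0$. Consider the matrix
\begin{equation*}
J=\Big(\,\overline{\partial_i\log q^*z_j}\,\Big)_{0\leq i\leq n+m,\ 0\leq j\leq n-1}
\end{equation*}
over $\kappa(y)$. We have $\omega_I=q^*\gamma\cdot\det(\partial_i\log q^*z_j)_{i\in I,\,j}$. So $Q_I\in\cO_w[y]$, and the polynomials $\overline{Q}_I$ are the maximal minors of $J$ multiplied by the nonzero function $\overline{q^*\gamma/\gamma}$. If some $\overline{Q}_I$ has degree at least $m+1$, then
\begin{equation*}
w_\tau(\omega_I)=A(v)+w_\tau(Q_I)\leq A(v)-(m+1)\tau,
\end{equation*}
and \eqref{eq:upper} completes the proof. It remains to find such an $I$.

\smallskip
\emph{Step 5: the degree of the minors.}
By \eqref{eq:unit}, the function $\overline{\partial_i\log q^*f}$ is regular at $y=0$ with value $\overline{\partial_i\log f}$, for every $f\in K^*$. At $y=0$, the row $i=1$ of $J$ is $(\varepsilon,0,\dots,0)$, where $\varepsilon$ is the ramification index of $w$ over $v$. The entries with $i\geq2$ and $j\geq1$ form a matrix of rank $n-1$ there, because the residues of $z_1,\dots,z_{n-1}$ are algebraically independent and the characteristic is zero. So $J$ has rank $n$.

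We claim that the rows of $J$ are linearly independent over $\kappa$. Suppose that $\partial=\sum a_i\partial_i$, with $a_i\in\cO_w$, satisfies $\overline{\partial\log q^*z_j}=0$ for $0\leq j<n$. Every $d\log f$ with $f\in K^*$ is an $\cO_v$--linear combination of these $d\log z_j$. Hence $\overline{\partial\log q^*f}=0$. Setting $y=0$ gives $\overline{\partial\log f}=0$ as well.

Therefore the induced derivation $\overline\partial$ of $\kappa(y)$ vanishes on $\kappa(v)$. By \eqref{eq:ratio} and $\overline{P}_0=1$, it also vanishes on every $\overline{P}_i$. It maps each $\kappa y^a$ to itself, so it kills every term of $\overline{P}_i$. By \eqref{eq:alg} we get $\overline\partial=0$, which means $\overline{a}_i=0$ for $i\neq1$. Finally $\varepsilon\overline{a}_1=\overline{\partial\log z_0}=0$. This proves the claim.

Let $\cQ$ be the $\cO_{\PP^1_\kappa}$--submodule of the constant sheaf $\kappa(y)^n$ generated by the rows of $J$. It is a globally generated vector bundle of rank $n$, so
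\begin{equation*}
n+\deg\cQ=h^0(\cQ)\geq n+m+1.
\end{equation*}
The line bundle $\det\cQ$ is isomorphic to the subsheaf of $\kappa(y)$ generated by the polynomials $\overline{Q}_I$. The degree of this subsheaf is at most $\max_I\deg\overline{Q}_I$. Hence some $\overline{Q}_I$ has degree at least $m+1$.
\end{proof}

\begin{remark}
Suppose that $L$ is a hyperplane class, and that the lines in $M$ through a general point form a family of dimension $p$. The closure over $\cO_v$ of the variety of lines through the generic point satisfies (a), (b) and (c). If $(M,D)$ is log canonical of level $k$ and $A(v)=v(D)$, then $A(u)\geq u(D)$ forces $e\geq p-k$. So the lines contained in a log canonical centre, and passing through any given point of it, form a set of dimension at least $p-k$. Equality holds for the intersection of $k\leq n$ independent hyperplanes in $\PP^n$. In particular, the constant in \eqref{eq:A} cannot be improved.
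\end{remark}

\section{Hecke lines over the moduli stack}\label{sec:stack}

We return to $M=M_G^d$, and denote by $\cM$ the moduli stack of all principal $G$--bundles of type $d$ over $X$. We use the following known facts.

The variety $M$ is a good quotient $T\to M$ of a smooth variety by a reductive group, and $T$ carries a family containing every semistable bundle of type $d$ \cite{Ra}. So $M$ has rational singularities \cite{Bo}. It is also Gorenstein \cite[\S13]{BLS}, and hence has canonical singularities. Under our assumption on $g$, the complement of the regularly stable locus has codimension at least two both in $\cM$ and in $M$; see \cite[Theorem II.6]{Fa} and \cite[Corollary 3.4]{BH}. The divisor $-K_M$ is ample, and it pulls back over the semistable locus to the anticanonical bundle of $\cM$, which is $(\det R\Gamma(X,\ad E))^{-1}$. By Hartogs' theorem, sections of $\cO_M(-iK_M)$ extend to all of $\cM$. The anticanonical bundle of $\cM$ has central charge $2h$, the Dynkin index of the adjoint representation \cite{KNR}. We put
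\begin{equation*}
L=-\tfrac{1}{2h}K_M.
\end{equation*}

Let $e_\theta$ be a highest root vector in the Lie algebra $\fg$ of $G$. The orbit of $[e_\theta]$ in the projective space of lines in $\fg$ is a homogeneous space $G/P$ of dimension $2h-3$. The Schubert curve through the base point of the affine Grassmannian is the closure of
\begin{equation*}
\{\exp(\lambda t^{-1}e_\theta):\lambda\in\CC\}.
\end{equation*}
It is preserved by changes of the coordinate $t$, and its stabilizer in $G(\CC[[t]])$ is the preimage of $P$. Its translates by $G(\CC[[t]])$ therefore form a $\PP^1$--bundle over $G/P$, with a section given by the base point.

Let $E$ be a principal $G$--bundle and $x\in X$. Identify the modifications of $E$ at $x$ with the affine Grassmannian, by means of a formal coordinate and a formal trivialization. The translates above then become morphisms $\PP^1\to\cM$ through $E$, called the \emph{Hecke lines through $E$ at $x$}. The central charge of a line bundle over $\cM$ is its degree on a Hecke line; compare \cite[proof of Proposition 2.1]{BGH}.

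As $x$ varies, the Hecke lines through $E$ are parametrized by a $G/P$--bundle
\begin{equation*}
V_E\too X,\qquad\dim V_E=2h-2.
\end{equation*}
This construction works in families of bundles. The tangent direction $t^{-1}e_\theta$ embeds $V_E$ into the bundle of lines in $\ad E\otimes K_X^{-1}$. Under this embedding, the conormal bundle of the base point section is $\cO(1)$. If $E$ is semistable, then $\ad E\otimes K_X$ is semistable of positive degree, and hence ample \cite{Ha}. So this conormal bundle is ample on $V_E$.

For $E$ semistable and $Z\subset M$ a closed subvariety, let $V_E(Z)\subset V_E$ be the closed set of Hecke lines whose semistable part is mapped into $Z$. Lines contracted to a point of $Z$ are included. Let $V_{E,x}(Z)$ be its fibre over $x$. We put
\begin{equation*}
e(Z)=\min_E\dim V_E(Z),\qquad e_x(Z)=\min_E\dim V_{E,x}(Z),
\end{equation*}
where $E$ runs through the polystable bundles with $[E]\in Z$. Finally, let
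\begin{equation*}
c(Z)=\max\Big\{2h-2-e(Z),\ \max_{x\in X}\big(2h-3-e_x(Z)\big)\Big\}.
\end{equation*}

\begin{proposition}\label{prop:hecke}
Let $v$ be a divisorial valuation over $M$ with centre $Z$. Then there are $\tau>0$ and a divisorial valuation $u$ such that
\begin{equation*}
A(u)\leq A(v)-c(Z)\tau\qquad\text{and}\qquad u(D)\geq v(D)-k\tau
\end{equation*}
for every $k$ and every effective $\QQ$--divisor $D$ of level $k$.
\end{proposition}

\begin{proof}
By semistable reduction for the good quotient $T\to M$, the morphism $\Spec\cO_v\to M$ lifts to a morphism $\Spec R\to T$, with $R$ as in Section \ref{sec:bend}. The Hecke lines through the resulting bundle over $X\times\Spec R$ form a family of lines through $v$ with $p=2h-2$. Conditions (b) and (c) have been checked above, with $N_0=2h$.

Let $e$ be the dimension of the set of lines of the special fibre that are mapped into $Z$. We claim that $e\leq e(Z)$. By upper semicontinuity, the condition $\dim V_E(Z)\geq e$ defines a closed invariant subset $T'\subset T$. Its image in $M$ is closed and contains the generic point of $Z$, so it contains $Z$. Hence $T'$ contains the closed orbit over each point of $Z$. This proves the claim.

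Proposition \ref{prop:bend} now gives the assertion with $2h-2-e(Z)$ in place of $c(Z)$. Using only the Hecke lines at a fixed point $x$ gives it with $2h-3-e_x(Z)$.
\end{proof}

\begin{remark}\label{rem:vb}
Let $M_{r,\Lambda}$ be the moduli space of semistable vector bundles of rank $r\geq2$ and determinant $\Lambda$, where $(g,r)\neq(2,2)$ or $\deg\Lambda$ is odd. This section, and Theorem \ref{thm:main} below, apply to $M_{r,\Lambda}$ with $h=r$. One takes for $\cM$ the stack of vector bundles with determinant $\Lambda$.
\end{remark}

\section{Centres in the coarse moduli space}\label{sec:coarse}

We recall the stability threshold from \cite{FO, BJ}. A basis $s_1,\dots,s_b$ of $H^0(M,-NK_M)$ defines the \emph{basis type divisor} $\frac1{Nb}\sum_i\operatorname{div}(s_i)$, which has level $2h$. Let $S_N(v)$ be the maximal value of $v$ on such divisors. It is attained by any basis compatible with the filtration defined by $v$. The limit $S(v)=\lim_N S_N(v)$ exists, and
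\begin{equation*}
\delta(M)=\inf_v A(v)/S(v),
\end{equation*}
where $v$ runs through the divisorial valuations. By \cite{LXZ}, the variety $M$ is K-stable if and only if $\delta(M)>1$. If $\delta(M)\leq1$, the infimum is attained \cite[Theorem 1.2]{LXZ}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $(M,D)$ is log canonical and $D$ has level $k$, then every log canonical centre $Z$ satisfies $c(Z)\leq k$. That is,
\begin{equation*}
e(Z)\geq2h-2-k\quad\text{and}\quad e_x(Z)\geq2h-3-k\ \text{ for all }x\in X.
\end{equation*}
\item If $Z$ is the centre of a divisorial valuation computing $\delta(M)$, then
\begin{equation*}
\delta(M)\geq\frac{n+1}{n}\cdot\frac{c(Z)}{2h}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $v$ be a divisorial valuation with centre $Z$ and $A(v)=v(D)$. Proposition \ref{prop:hecke} gives
\begin{equation*}
v(D)-k\tau\leq u(D)\leq A(u)\leq v(D)-c(Z)\tau.
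\end{equation*}

For (2), let $v$ compute $\delta=\delta(M)$, and take $u$ and $\tau$ from Proposition \ref{prop:hecke}. The factor $(n+1)/n$ comes from a device of Abban and Zhuang \cite{AZ}. Choose a prime divisor $H\in|-aK_M|$, with $a$ large, that does not contain $Z$. Then $S(\ord_H)=1/(a(n+1))$. Any two filtrations of a finite-dimensional vector space admit a common compatible basis. Hence there are basis type divisors
\begin{equation*}
S_N(\ord_H)\,H+D_N,\qquad D_N\geq0,\quad v(D_N)=S_N(v).
\end{equation*}
The level $k_N$ of $D_N$ tends to $2hn/(n+1)$, and
\begin{equation*}
S_N(u)\geq u(D_N)\geq S_N(v)-k_N\tau.
\end{equation*}
In the limit, we obtain
\begin{equation*}
\delta\Big(S(v)-\frac{2hn}{n+1}\tau\Big)\leq\delta S(u)\leq A(u)\leq\delta S(v)-c(Z)\tau.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:lines}
Let $Z$ be the centre of a divisorial valuation computing $\delta(M)$. If $\delta(M)\leq1-\frac1{2h}$, then every polystable bundle in $Z$ lies on a Hecke line mapped into $Z$. If $\delta(M)\leq1-\frac1h$, then there is such a line at every point $x\in X$.
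\end{corollary}

From now on, $M=M_{r,\Lambda}$ with $r$ coprime to $\deg\Lambda$. The group $\Gamma$ of $r$--torsion line bundles over $X$ acts on $M$ by tensor product. As in \cite{CR}, we use this symmetry to constrain the centre. Here it serves to show that the Poincar\'e bundle has no invariant subbundle along a rationally connected subvariety.

\begin{proposition}\label{prop:invariant}
Let $Z\subsetneq M$ be a $\Gamma$--invariant rationally connected closed subvariety. Put $e=e_x(Z)$ for a general point $x\in X$. If $e\geq0$, then
\begin{equation*}
\codim Z<\frac{gr}{2}\,(2r-2-e).
\end{equation*}
\end{proposition}

\begin{proof}
Let $(x,[E])\in X\times Z$ be general, and let $Y\subset\End_0(E_x)$ be the affine cone over $V_{E,x}(Z)$. Its nonzero elements are tensors $a\otimes b$ with $a\in E_x$ and $b\in E_x^*$. Let $Y_1,\dots,Y_N$ be its irreducible components of dimension $e+1$. For $I\subset\{1,\dots,N\}$, let $A_I\subset E_x$ be the span of the first factors $a$ of the elements of $\bigcup_{i\in I}Y_i$. We claim that
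\begin{equation}\label{eq:hall}
\dim A_I\geq r|I|/N\qquad\text{for all }I.
\end{equation}

The function $I\mapsto r|I|/N-\dim A_I$ is supermodular, so there is a unique largest set $I$ at which it is maximal. If \eqref{eq:hall} fails, then $0\neq A_I\neq E_x$ for this $I$. The subspace $A_I$ is determined by $Y$ alone, so it varies rationally with $(x,[E])$. It defines a nonzero proper subbundle $F_E\subset E$ for general $[E]\in Z$, and
\begin{equation*}
F_{E\otimes\eta}=F_E\otimes\eta\qquad\text{for all }\eta\in\Gamma.
\end{equation*}
The rational map $[E]\mapsto\det F_E$ is constant, because $Z$ is rationally connected. So $\eta^{\otimes\rank F_E}$ is trivial for all $\eta\in\Gamma$. This is impossible for $0<\rank F_E<r$, and \eqref{eq:hall} follows. The same holds for the second factors $b$.

Choose $r$ general points on each $Y_i$, and denote these points by $\xi_l=a_l\otimes b_l$ with $1\leq l\leq rN$. By Rado's theorem \cite{Rad}, general vectors taken from subspaces $B_1,\dots,B_t$ span a space of dimension
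\begin{equation*}
\min_{I\subset\{1,\dots,t\}}\Big(\dim\sum_{i\in I}B_i+t-|I|\Big).
\end{equation*}
By multilinearity, the same holds for general points of irreducible cones spanning the $B_i$. Hence \eqref{eq:hall} implies that any $t$ of the vectors $a_l$ span a space of dimension at least $t/N$. In other words, the points $[a_l]$ form a semistable configuration in $\PP(E_x)$, and likewise the $[b_l]$.

We now balance these configurations, as in Barthe's treatment of the Brascamp--Lieb inequality \cite{Ba}. By \cite{KeN}, the closure of a semistable orbit meets the zero set of the moment map. So for each $\epsilon>0$, there are Hermitian metrics on $E_x$ and on $E_x^*$, not necessarily dual to each other, such that the orthogonal projections onto the lines $\CC a_l$ and $\CC b_l$ satisfy
\begin{equation*}
\frac1{rN}\sum_l\pi_{a_l}\leq\frac1r+\epsilon,\qquad
\frac1{rN}\sum_l\pi_{b_l}\leq\frac1r+\epsilon.
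\end{equation*}

Let $W\subset E_x\otimes E_x^*$ be the linear span of $Y$. The tangent space to $Y$ at $\xi_l$ has dimension $e+1$, contains $\xi_l$, and lies in
\begin{equation*}
W\cap(a_l\otimes E_x^*+E_x\otimes b_l).
\end{equation*}
The positive semidefinite operator $\pi_{a_l}\otimes1+1\otimes\pi_{b_l}$ acts as $2$ on $\xi_l$, and as $1$ on the orthogonal complement of $\xi_l$ in this tangent space. Its compression to $W$ therefore has trace at least $e+2$. Averaging over $l$ and letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:span}
\dim W\geq r(e+2)/2.
\end{equation}

For general $[E]\in Z$, the spaces $W$ are the general fibres of a subbundle of $\End_0E$. Let $W^\perp$ be its orthogonal complement for the trace form. The tangent vector of the Hecke line $\xi$ at $x$ pairs with $\phi\in H^0(X,\End_0E\otimes K_X)$ to give $\tr(\xi\phi(x))$, up to a nonzero scalar. So the conormal space of $Z$ at $[E]$ lies in $H^0(X,W^\perp\otimes K_X)$.

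As $\End_0E$ is semistable of degree zero, the Harder--Narasimhan slopes of $W^\perp\otimes K_X$ are at most $2g-2$. Clifford's theorem \cite[Theorem 2.1]{BGN} states that $h^0\leq\frac12\deg+\rank$ for semistable bundles of slope in $[0,2g-2]$, and those of negative slope have no sections. With \eqref{eq:span}, this gives
\begin{equation*}
\codim Z\leq g\cdot\rank W^\perp\leq g\Big(r^2-1-\frac{r(e+2)}2\Big).\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:codim}
Suppose that $\delta(M)\leq1$ is computed by a $\Gamma$--invariant divisorial valuation with centre $Z$. Then
\begin{equation*}
\delta(M)>\min\Big\{1-\frac1r,\ \frac{\codim Z}{gr^2}-\frac1{2r}\Big\}.
\end{equation*}
\end{corollary}

Such an invariant valuation exists whenever $\delta(M)<1$, by \cite[Section 4]{Zhu} and \cite[Theorem 1.2]{LXZ}.

\begin{proof}
The valuation is special by \cite{BLZ}. So it is the unique log canonical place of a log canonical pair $(M,D)$ with $-K_M-D$ ample \cite[Theorem 2.30]{LXZ}. By subadjunction \cite{Ka}, its centre $Z$ is of Fano type, and hence rationally connected \cite{Zha}.

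Let $x\in X$ be general. If $e_x(Z)=-1$, then $c(Z)\geq2r-2$. Otherwise Proposition \ref{prop:invariant} gives
\begin{equation*}
c(Z)\geq2r-3-e_x(Z)>\frac{2\codim Z}{gr}-1.
\end{equation*}
In both cases, Theorem \ref{thm:main}(2) gives the assertion.
\end{proof}

\begin{remark}
Two things separate these results from K-stability. For a centre without Hecke lines, the bound is $(1+\frac1n)(1-\frac1{2h})$, which is still less than $1$. For a centre containing many Hecke lines, the bound becomes weak, and such centres require a different argument.
\end{remark}

\begin{thebibliography}{BGH}

\bibitem[AZ]{AZ} H. Abban and Z. Zhuang, K-stability of Fano varieties via admissible flags, \emph{Forum Math. Pi} \textbf{10} (2022), e15.

\bibitem[Ba]{Ba} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} \textbf{134} (1998).

\bibitem[BLS]{BLS} A. Beauville, Y. Laszlo and C. Sorger, The Picard group of the moduli of $G$-bundles on a curve, \emph{Compositio Math.} \textbf{112} (1998).

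\bibitem[BGH]{BGH} I. Biswas, T. L. G\'omez and N. Hoffmann, Stability of the Poincar\'e bundle, arXiv:1701.04649.

\bibitem[BH]{BH} I. Biswas and N. Hoffmann, A Torelli theorem for moduli spaces of principal bundles over a curve, \emph{Ann. Inst. Fourier} \textbf{62} (2012).

\bibitem[BJ]{BJ} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability, \emph{Adv. Math.} \textbf{365} (2020).

\bibitem[BLZ]{BLZ} H. Blum, Y. Liu and C. Zhou, Optimal destabilization of K-unstable Fano varieties via stability thresholds, \emph{Geom. Topol.} \textbf{26} (2022).

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs, \emph{Ann. Inst. Fourier} \textbf{67} (2017).

\bibitem[Bo]{Bo} J.-F. Boutot, Singularit\'es rationnelles et quotients par les groupes r\'eductifs, \emph{Invent. Math.} \textbf{88} (1987).

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, Geography of Brill--Noether loci for small slopes, \emph{J. Algebraic Geom.} \textbf{6} (1997).

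\bibitem[CR]{CR} I. Cheltsov and J. Ross, K-stability of moduli spaces of rank-two bundles over curves, arXiv:2612.49442.

\bibitem[Fa]{Fa} G. Faltings, Stable $G$-bundles and projective connections, \emph{J. Algebraic Geom.} \textbf{2} (1993).

\bibitem[FO]{FO} K. Fujita and Y. Odaka, On the K-stability of Fano varieties and anticanonical divisors, \emph{Tohoku Math. J.} \textbf{70} (2018).

\bibitem[Ha]{Ha} R. Hartshorne, Ample vector bundles on curves, \emph{Nagoya Math. J.} \textbf{43} (1971).

\bibitem[Hw]{Hw} J.-M. Hwang, Tangent vectors to Hecke curves on the moduli space of rank 2 bundles over an algebraic curve, \emph{Duke Math. J.} \textbf{101} (2000).

\bibitem[Ka]{Ka} Y. Kawamata, Subadjunction of log canonical divisors II, \emph{Amer. J. Math.} \textbf{120} (1998).

\bibitem[KN]{KeN} G. Kempf and L. Ness, The length of vectors in representation spaces, in: \emph{Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Math. 732, Springer, 1979.

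\bibitem[KNR]{KNR} S. Kumar, M. S. Narasimhan and A. Ramanathan, Infinite Grassmannians and moduli spaces of $G$-bundles, \emph{Math. Ann.} \textbf{300} (1994).

\bibitem[LXZ]{LXZ} Y. Liu, C. Xu and Z. Zhuang, Finite generation for valuations computing stability thresholds and applications to K-stability, \emph{Ann. of Math.} \textbf{196} (2022).

\bibitem[Mo]{Mo} S. Mori, Projective manifolds with ample tangent bundles, \emph{Ann. of Math.} \textbf{110} (1979).

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Geometry of Hecke cycles I, in: \emph{C. P. Ramanujam, a tribute}, Springer, 1978.

\bibitem[Rad]{Rad} R. Rado, A theorem on independence relations, \emph{Quart. J. Math.} \textbf{13} (1942).

\bibitem[Ra]{Ra} A. Ramanathan, Moduli for principal bundles over algebraic curves I, II, \emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{106} (1996).

\bibitem[Te]{Te} M. Temkin, Metrization of differential pluriforms on Berkovich analytic spaces, in: \emph{Nonarchimedean and tropical geometry}, Simons Symposia, Springer, 2016.

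\bibitem[WW]{WW} J. Wang and X. Wen, Stability of representation cohomology sheaves on moduli spaces of bundles, arXiv:2610.01481.

\bibitem[XZ]{XZ} C. Xu and Z. Zhuang, Open problems in K-stability of Fano varieties, arXiv:2601.15576.

\bibitem[Zha]{Zha} Q. Zhang, Rational connectedness of log $\QQ$-Fano varieties, \emph{J. Reine Angew. Math.} \textbf{590} (2006).

\bibitem[Zhu]{Zhu} Z. Zhuang, Equivariant K-stability and optimal destabilization, \emph{Invent. Math.} \textbf{226} (2021).

\end{thebibliography}

\end{document}
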